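\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Convergence Rates to Critical Planar Traveling Waves for Nonlocal Dispersion Equations with Monostable Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the time-delayed monostable equation
\[
u_t-J*u+u+d(u)=\int_{\R^n}f_\beta(y)\,b(u(t-\tau,x-y))\,dy,\qquad x\in\R^n .
\]
Huang, Mei and Wang proved that its critical planar wavefronts $\phi(x_1+c_*t)$ are globally stable with the rate $t^{-n/2}$. We show that the convergence is faster, and we determine the true rate. For the same initial data it is $o(t^{-(n+1)/2})$. If the weighted perturbation has a moment of order $\theta\in[0,1]$, it is $O(t^{-(n+1+\theta)/2})$. For $\theta=1$ we find the leading term, which is a multiple of $t^{-(n+2)/2}\phi'$ with a Gaussian factor in the transverse variables. No smallness is required of the perturbation or of the delay, and a class of non-monotone birth rates is allowed. In the monotone case we prove by lower bounds that none of these rates can be improved. The proof keeps the absorption produced by the wave in the linear comparison equation, and combines barrier functions, duality and the Fourier transform.

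\medskip
AMS: 35K57, 35C07, 35B40, 34K20, 92D25
\end{abstract}

\tableofcontents

\section{Introduction}

A single species which disperses by jumps and matures at age $\tau\ge0$ is modeled by the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\displaystyle u_t-J*u+u+d(u)=\int_{\R^n}f_\beta(y)\,b(u(t-\tau,x-y))\,dy,\\
u(s,x)=u_0(s,x),\qquad s\in[-\tau,0],\ x=(x_1,x')\in\R^n .
\end{cases}
\end{equation}
Here $J$ is the jump distribution, $d$ and $b$ are the death and birth rates, and $f_\beta(y)=(4\pi\beta)^{-n/2}e^{-|y|^2/4\beta}$. We also allow $\beta=0$, with $f_0$ the Dirac mass. Thus \eqref{eq} includes the nonlocal Fisher-KPP equation $u_t=J*u-u+u(1-u)$ and the nonlocal Nicholson's blowflies equation.

Write $g[u,v]=(g(u)-g(v))/(u-v)$ and $g[u,u]=g'(u)$. We assume that, for some numbers $0<u_+\le\bar u$,
\begin{enumerate}
\item[(A$_1$)] $b,d\in C^2[0,\bar u]$, $b(0)=d(0)=0$, $b(u_+)=d(u_+)$, and $0<b\le d(\bar u)$ on $(0,\bar u]$;
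\item[(A$_2$)] $b'(0)>d'(0)\ge0$, and $d'\ge d'(0)$, $|b'|\le b'(0)$ on $[0,\bar u]$;
\item[(A$_3$)] $\displaystyle\min_{u\in[\eta,\bar u]}d[u,u_+]>\max_{u\in[\eta,\bar u]}|b[u,u_+]|$ for every $\eta\in(0,u_+)$.
\end{enumerate}
We speak of the {\it monotone case} when $\bar u=u_+$, $b$ and $d$ are nondecreasing, $d$ is convex and $b$ is concave. This is the setting of Huang, Mei and Wang \cite{HMW}. Their hypotheses clearly give (A$_1$) and (A$_2$). They also give (A$_3$), which then reduces to $b(\eta)>d(\eta)$.

The characteristic function at the state $0$ is
\[
\Delta_c(z)=\int_{\R^n}J(y)e^{-zy_1}dy-1-cz-d'(0)+b'(0)e^{\beta z^2-zc\tau}.
\]
On the kernel we assume:
\begin{enumerate}
\item[(J)] $J\ge0$ is continuous, $\int J=1$, and $J(-y_1,y')=J(y_1,-y')=J(y)$. There are $c_*>0$ and $0<\lambda_*<\bar\lambda$ such that
\[
\int_{\R^n}(1+|y'|^2)e^{\bar\lambda|y_1|}J(y)\,dy<\infty,\qquad \Delta_{c_*}(\lambda_*)=\Delta'_{c_*}(\lambda_*)=0 .
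\]
\end{enumerate}
A {\it planar traveling wavefront} is a solution $\phi(x_1+ct)$ with $0\le\phi\le\bar u$, $\phi(-\infty)=0$ and $\phi(+\infty)=u_+$. It need not be monotone. It is {\it critical} if $c=c_*$. For the existence of wavefronts we refer to \cite{HMW,Xu} and the works cited there. In this paper a wavefront is taken as given.

In \cite{HMW} the critical wavefronts were shown to attract large perturbations in a weighted space at the rate $t^{-n/\alpha}$, where $\hat J(k)=1-\mathcal K|k|^\alpha+o(|k|^\alpha)$. The hypotheses there force $\alpha=2$ (see Remark \ref{rem}), so this rate is $t^{-n/2}$. Xu, Ji, Huang, Mei and Yin \cite{Xu} obtained the same rate for non-monotone birth functions when $n=1$. For delayed equations with local diffusion, Solar \cite{So} proved a corresponding bound, and Benguria and Solar \cite{BS} found the exact $t^{-1/2}$ asymptotics of the one-dimensional equation linearized at zero. All these works compare the perturbation with a solution of the equation linearized at zero, and the rate $t^{-n/2}$ is optimal for that equation.

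More is known for {\it small} perturbations of one-dimensional parabolic equations without delay. Gallay \cite{Ga} obtained the rate $t^{-3/2}$ and the asymptotic profile for the Fisher-KPP front, and Faye and Holzer \cite{FH} gave another proof of the rate. Avery and Scheel \cite{AS} treated higher order equations and less localized data. Ibrahim and Yue \cite{IY} recently allowed a weak nonlocal advection. These arguments are perturbative. To our knowledge no rate beyond $t^{-n/2}$ has been proved for \eqref{eq}.

The purpose of this paper is to find the exact rates and the asymptotic profile for \eqref{eq}, in every dimension, for every delay and for large perturbations. The starting point is that the slopes $d[u,\phi]$ and $b[u,\phi]$ produce a definite absorption behind the front, {\it whatever the value of $u$}. A perturbation of any size is therefore dominated by a solution of one fixed linear equation with absorption in a half-space. This gains two factors $t^{-1/2}$, one for the equation and one for its adjoint.

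Several ideas are borrowed. The view of a critical front as an absorbing boundary underlies the work on the Bramson shift; see \cite{HNRR}, and \cite{Gr} for nonlocal dispersion. The division of the time interval into three parts in Proposition \ref{decay} is standard for killed random walks \cite{DW}. The separate treatment of the regions ahead of and behind the front follows \cite{HMW}, and the domination of the modulus of the perturbation follows \cite{Xu}.

Section 2 describes the tail of the critical wave and states the results. Section 3 contains the linear estimates, and Section 4 the comparison arguments behind the front. The convergence rates are proved in Section 5, and the asymptotic profile and optimality in Section 6. Section 7 gives applications and a remark on noncritical waves.

We close with some notation. Except in Section 7.3, we write $c=c_*$, $\lambda=\lambda_*$ and $\Delta=\Delta_{c_*}$. We put $r^\pm=\max\{\pm r,0\}$ and
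\[
\xi=x+ct{\bf e}_1,\qquad D_t=\partial_t+c\partial_{\xi_1},\qquad \rho(\xi)=1+\xi_1^-,\qquad f=f_\beta(\cdot-c\tau{\bf e}_1).
\]
Thus $D_t$ is the derivative along the lines $x=\mathrm{const}$. It is applied to functions which are locally Lipschitz on each such line, and differential inequalities are meant almost everywhere on each line. We write $\|\cdot\|_1$ for the $L^1(\R^n)$ norm, $\|\cdot\|_\infty$ for the supremum norm, and $\hat g(k)=\int e^{-ik\cdot\xi}g(\xi)d\xi$. The letters $C$ and $\delta$ denote positive constants that may change from line to line. We fix $\gamma>0$ with $3\gamma<\min\{\lambda,\bar\lambda-\lambda\}$.

\section{Critical Traveling Waves and Their Stability}

From now on (A$_1$)-(A$_3$) and (J) hold, and $\phi$ is a critical wavefront. It satisfies
\begin{equation}\label{tw}
c\phi'=J*\phi-\phi-d(\phi)+f*b(\phi).
\end{equation}
Hence $\phi\in C^2$ has bounded derivatives and $\phi'(\pm\infty)=0$. The behavior of its tail is of a classical type. We include the proof, which follows the method of \cite{DK,CC}.

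\begin{proposition}[Tail of the critical wave]\label{tail}
There is $A_*>0$ such that, uniformly for $r\in\R$,
\begin{equation}\label{h}
e^{-\lambda r}\phi(r)=A_*r^-+O(1),\qquad h(r):=e^{-\lambda r}\phi'(r)=\lambda A_*r^-+O(1).
\end{equation}
\end{proposition}

\noindent{\bf Proof}. Since $c\phi'\ge-C\phi$, we have $\phi(r)\le C\int_r^{r+1}\phi$. Let $\mu$ be the restriction to $[-L,L]$ of the $y_1$-marginal of $J+(b'(0)-\eps)f$. For small $\eps$ and large $L$, its mass $|\mu|$ exceeds $1+d'(0)+2\eps$. Then $c\phi'\ge\mu*\phi-|\mu|\phi+\eps\phi$ near $-\infty$. Integrate over $[s,r]$ and let $s\to-\infty$. We find that $\Phi(r)=\int_{-\infty}^r\phi$ is finite, and that near $-\infty$
\[
\eps\Phi(r-L)\le\eps\Phi(r)\le c\phi(r)+|\mu|\int_{r-L}^r\phi\le C[\Phi(r+1)-\Phi(r-L)].
\]
So $\Phi$, and with it $\phi$, decays exponentially at $-\infty$.

Let $0<\mathrm{Re}\,z<\lambda_0$ be the strip of convergence of $\tilde\phi(z)=\int e^{-zr}\phi(r)dr$. Then $\phi(r)=O(e^{zr})$ for $0<z<\lambda_0$. The function
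\[
N=d(\phi)-d'(0)\phi+f*(b'(0)\phi-b(\phi))
\]
satisfies $0\le N\le C(\phi^2+f*\phi^2)$ and $N(+\infty)>0$. Its transform $\tilde N$ is therefore analytic for $0<\mathrm{Re}\,z<2\lambda_0$, and \eqref{tw} gives $\Delta\tilde\phi=\tilde N$. By strict convexity, $\Delta>0$ on $(0,\lambda)$. A finite abscissa of convergence of the Laplace transform of a nonnegative function is a singular point of the transform \cite[Ch.~II, Theorem 5b]{W}. Hence $\lambda_0\ge\lambda$.

For real $s\ne0$ we have $\mathrm{Re}\,\Delta(\lambda+is)<\Delta(\lambda)=0$. Also $\Delta(z)=-cz+O(1)$ for $|\mathrm{Re}\,z-\lambda|\le\gamma$. So the double zero $\lambda$ is the only zero of $\Delta$ in some strip $|\mathrm{Re}\,z-\lambda|\le\delta$. The function $\tilde N$ is bounded in this strip and square integrable on its edges, so $\tilde N/\Delta$ is integrable on the edges. Moving the inversion integral from the left edge to the right edge gives
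\[
\phi(r)=(-A_*r+\mathrm{const})e^{\lambda r}+O(e^{(\lambda+\delta)r}),\qquad A_*=2\tilde N(\lambda)/\Delta''(\lambda)>0 .
\]
This proves the first formula for $r\le0$, and it is trivial for $r\ge0$. Finally, by \eqref{tw} and $\Delta(\lambda)=0$, the function $\psi=e^{-\lambda r}\phi$ satisfies
\[
c\psi'(r)=\int[\psi(r-y_1)-\psi(r)]e^{-\lambda y_1}(J+b'(0)f)(y)\,dy-e^{-\lambda r}N(r).
\]
The right side is bounded, and $h=\lambda\psi+\psi'$. $\square$

\medskip
The initial data are always continuous on $[-\tau,0]\times\R^n$, with values in $[0,\bar u]$. The weighted initial perturbation is
\[
v_0(s,\xi)=e^{-\lambda\xi_1}\big[u_0(s,\xi-cs{\bf e}_1)-\phi(\xi_1)\big].
\]
We use the following conditions, where $0\le\theta\le1$.
\begin{enumerate}
\item[(I$_\theta$)] $\displaystyle\sup_{s\in[-\tau,0]}\int_{\R^n}(1+|\xi_1|)^\theta|v_0(s,\xi)|d\xi<\infty$ \ and \ $\displaystyle\liminf_{x_1\to+\infty}\,\inf_{x'}u_0(0,x)>0$.
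\item[(B)] $v_0$ is bounded.
\end{enumerate}

\begin{theorem}[Convergence rates]\label{thm1}
Let $\theta\in[0,1]$ and assume (I$_\theta$). If $\beta=0$, assume also (B). Then the solution of \eqref{eq} satisfies
\begin{equation}\label{rate}
\sup_{x\in\R^n}|u(t,x)-\phi(x_1+c_*t)|\le C(1+t)^{-\frac{n+1+\theta}2},\qquad t\ge0 .
\end{equation}
If $\theta<1$, the left side is $o(t^{-\frac{n+1+\theta}2})$ as $t\to\infty$.
\end{theorem}

To describe the leading term, put
\[
\kappa=b'(0)e^{\beta\lambda^2-\lambda c\tau},\qquad
\Sigma_\perp=\frac1{1+\kappa\tau}\Big(\int_{\R^n}y'\otimes y'\,J(y)e^{-\lambda y_1}dy+2\beta\kappa I_{n-1}\Big).
\]

\begin{theorem}[Asymptotic profile]\label{thm2}
Assume (I$_1$) and (B). There is $M\in\R$, given by \eqref{M0} and \eqref{M} below, such that
\[
u(t,x)=\phi(x_1+c_*t)+\frac{M}{t^{\frac{n+2}2}}\exp\Big(-\frac{x'\cdot\Sigma_\perp^{-1}x'}{2t}\Big)\phi'(x_1+c_*t)+o\big(t^{-\frac{n+2}2}\big)
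\]
as $t\to\infty$, uniformly for $x\in\R^n$. For $n=1$ the exponential factor is absent.
\end{theorem}

\begin{theorem}[Optimality]\label{thm3}
Consider the monotone case.
\begin{enumerate}
\item Assume (I$_1$) and (B). If $v_0$ does not change sign and $v_0(0,\cdot)\not\equiv0$, then $M\neq0$. Consequently
\[
\lim_{t\to\infty}t^{\frac{n+2}2}\sup_{x\in\R^n}|u(t,x)-\phi(x_1+c_*t)|=|M|\,\|\phi'\|_\infty>0 .
\]
\item Let $0\le\theta<1$, and let $\sigma(t)>0$ tend to $0$ as $t\to\infty$. There are data satisfying (I$_\theta$) and (B) for which
\[
\limsup_{t\to\infty}\frac{t^{\frac{n+1+\theta}2}}{\sigma(t)}\sup_{x\in\R^n}|u(t,x)-\phi(x_1+c_*t)|=\infty .
\]
One can take $v_0$ independent of $s$, smooth, supported in $\{\xi_1<0\}$, and with all derivatives in $L^1\cap L^\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}\

\begin{enumerate}
\item In \cite{HMW} the kernel is a product $\prod J_i(x_i)$ of smooth even factors, and $J_1$ has an exponential moment. So $\hat J_1$ is smooth, which forces $\alpha=2$, and then every $J_i$ has finite variance. An exponential moment of order larger than $\lambda_*$ is implicit in \cite[Theorem 2.1]{HMW}, which asserts a characteristic root $\lambda_2(c)>\lambda_*$. We have made it explicit in (J). We need no product structure.
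\item Theorems 2.2 and 2.3 of \cite{HMW} have $\beta>0$ and require $u_0-\phi\in L^1_w\cap H^m_w$, with $m>n/2$ and $w$ comparable to $1+e^{-\lambda x_1}$. Such data satisfy (I$_0$). So the rate $t^{-n/2}$ improves to $o(t^{-(n+1)/2})$ for all of them. The data of Theorem \ref{thm3}(2) lie in the same class, so this is the exact answer for that class.
\item By Theorem \ref{thm3}(1), the exponent stops improving at $\theta=1$, even for compactly supported perturbations. The exponents do not depend on $\tau$.
\end{enumerate}
\end{remark}

\section{Linearized Nonlocal Dispersion Equations with Absorption}

Define the positive measures and the constants
\[
K_0=e^{-\lambda y_1}J,\quad K_1=b'(0)e^{-\lambda y_1}f,\quad K=K_0+K_1,\quad a=c\lambda+1+d'(0),\quad m=1+\kappa\tau .
\]
Then $K_1$ has mass $\kappa$, $\int(1+|y'|^2)e^{3\gamma|y_1|}K(dy)<\infty$, and
\begin{equation}\label{mgf}
\int e^{-zy_1}K(dy)=a+cz+\Delta(\lambda+z).
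\end{equation}
Since $K$ is even in $y'$, it follows that
\begin{equation}\label{mom}
\int K(dy)=a,\qquad\int y\,K(dy)=-c{\bf e}_1,\qquad
\Sigma:=\frac1m\int y\otimes y\,K(dy)=\begin{pmatrix}\Delta''(\lambda)/m&0\\0&\Sigma_\perp\end{pmatrix}.
\end{equation}
For bounded coefficients $p,q$, let
\[
\cL_{p,q}z=D_tz+(a+p)z-K_0*z-K_1*(qz)(t-\tau).
\]
We need the free operator $\cL_0=\cL_{0,1}$ and the absorbing operator $\cL=\cL_{\bar p,\bar q}$, where
\[
\bar p(\xi_1)=\min_{0\le u\le\bar u}d[u,\phi(\xi_1)]-d'(0),\qquad
\bar q(\xi_1)=\frac1{b'(0)}\max_{0\le u\le\bar u}|b[u,\phi(\xi_1)]| .
\]
These functions are continuous, $\bar p\ge0$ and $0\le\bar q\le1$. Letting $\eta\to0$ in (A$_3$) gives $\bar p(+\infty)+d'(0)\ge b'(0)\bar q(+\infty)$. Since $b'(0)>d'(0)$, we obtain
\begin{equation}\label{abs}
\bar p(+\infty)+\kappa(1-\bar q(+\infty))>0 .
\end{equation}
If $p\ge\bar p$ and $|q|\le\bar q$, then
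\begin{equation}\label{kato}
\cL|z|\le|\cL_{p,q}z|,\qquad\mbox{and also}\quad \cL z^+\le(\cL_{p,q}z)^+\ \mbox{ when }q\ge0 .
\end{equation}

Let $A=-c\partial_1-(a+\bar p)+K_0*$ and $Bg=K_1*(\bar qg)$. The fundamental solution of $\cL$ is the family of positive operators
\begin{equation}\label{dyson}
S(t)=\sum_{j\ge0}\ \int_{\substack{s_0+\dots+s_j=t-j\tau\\ s_i\ge0}}e^{s_0A}Be^{s_1A}\cdots Be^{s_jA}\,ds_1\cdots ds_j,
\end{equation}
with $S(t)=0$ for $t<0$. Integration along the lines $x=\mathrm{const}$ and iteration give, for $t\ge t_0$,
\begin{equation}\label{duh}
z(t)=S(t-t_0)z(t_0)+\int_{t_0-\tau}^{t_0}S(t-s-\tau)Bz(s)\,ds+\int_{t_0}^tS(t-s)\cL z(s)\,ds .
\end{equation}
This is valid for functions of size $O(e^{-\lambda\xi_1}+e^{\gamma\xi_1})$, since convolution with $K$ is bounded for this weight. It contains the comparison principle for $\cL$. The same formula holds for $\cL_0$, with $K_1*$ in place of $B$. Its fundamental solution is convolution with a positive measure $\Gamma_t$. Since $\cL_01=0$, the mass of $\Gamma_t$ is at most $1$. Moreover $S(t)g\le\Gamma_t*g$ for $g\ge0$.

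Taking adjoints in \eqref{dyson} shows that $S(t)^*$ is the fundamental solution of
\[
\cL^*z=z_t-c\partial_1z+(a+\bar p)z-\check K_0*z-\bar q\,\check K_1*z(t-\tau),
\]
where $\check K_j$ is the reflection of $K_j$. We write $\cL_0^*$ for this operator with $(\bar p,\bar q)$ replaced by $(0,1)$.

Since $J$ is continuous, we can fix $\eps_0>0$ and the uniform probability density $\omega$ of a small cube with sides parallel to the axes, such that $K_0\ge\eps_0\omega$.

\begin{lemma}[Free equation]\label{free}
For $t\ge0$ and $y\in\R^n$,
\begin{align}
\|\Gamma_t*g\|_\infty&\le C(1+t)^{-n/2}\|g\|_1+Ce^{-\delta t}\|g\|_\infty,\label{f1}\\
\|\Gamma_t*e^{-\gamma|\xi_1|}\|_\infty&\le C(1+t)^{-1/2},\label{f2}\\
\|\Gamma_t*g(\cdot+y)-\Gamma_t*g\|_\infty&\le C(1+|y|)(1+t)^{-1/2}\|g\|_\infty.\label{f3}
\end{align}
\end{lemma}

\noindent{\bf Proof}. Write $K_0=\eps_0\omega+(K_0-\eps_0\omega)$ and sort the series for $\Gamma_t$ by the number of factors $\eps_0\omega$. This gives $\Gamma_t=\sum_j\omega^{*j}*\Gamma_{t,j}$, with positive measures $\Gamma_{t,j}$ of mass $\pi_j(t)$. The sum $Z(t)=\sum2^{-j}\pi_j(t)$ is the mass of the fundamental solution with $K_0$ replaced by $K_0-\frac12\eps_0\omega$. Hence
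\[
Z'=-(\kappa+\eps_0/2)Z+\kappa Z(t-\tau),\qquad Z(0)=1,\qquad Z=0\ \mbox{ for }t<0 .
\]
By comparison, $Z\le e^{-2\delta t}$ if $2\delta+\kappa(e^{2\delta\tau}-1)\le\eps_0/2$. Therefore $\sum_{j\le\delta t}\pi_j(t)\le2^{\delta t}Z(t)\le e^{-\delta t}$.

For $j\ge1$, $\omega^{*j}$ is a product of one-dimensional densities of sums of $j$ uniform variables. Each is unimodal with maximum at most $Cj^{-1/2}$, so its total variation is also at most $Cj^{-1/2}$. Thus $\|\omega^{*j}\|_\infty\le Cj^{-n/2}$, the first marginal of $\omega^{*j}$ is at most $Cj^{-1/2}$, and $\|\omega^{*j}(\cdot+y)-\omega^{*j}\|_1\le C|y|j^{-1/2}$. Applying these bounds to the terms $j>\delta t$ proves the lemma. $\square$

\medskip
The next lemma measures the effect of the absorption. Let $\varpi(\xi)=e^{\gamma\xi_1}$ for $\xi_1\le0$, and $\varpi(\xi)=1+\xi_1$ for $\xi_1\ge0$.

\begin{lemma}[Absorption]\label{surv}
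We have
\begin{gather}
S(t)1+S(t)^*1\le C\min\{1,\rho\,(1+t)^{-1/2}\},\label{s1}\\
\int_0^\infty S(t)^*\varpi\,dt\le C(1+|\xi_1|).\label{s2}
\end{gather}
\end{lemma}

\noindent{\bf Proof}. By \eqref{abs} there are $\kappa_0,R_0>0$ such that $\cL1\ge\kappa_0$ and $\cL^*1\ge\kappa_0$ for $\xi_1\ge R_0$. There is also $c_0>0$ with $\Delta(\lambda\pm\eps)\ge c_0\eps^2$ for $0<\eps\le\gamma$. For such $\eps$ define
\[
E_\eps(r)=\frac{(1-e^{\eps r})^+}\eps=\frac{1-e^{\eps r}}\eps+\frac{(e^{\eps r}-1)^+}\eps .
\]
The last term vanishes for $r<0$ and is at most $\gamma^{-1}e^{2\gamma r}$. By \eqref{mgf}, $\cL_0e^{\eps r}=-\Delta(\lambda+\eps)e^{\eps r}$ and $\cL_0^*e^{\eps r}=-\Delta(\lambda-\eps)e^{\eps r}$. Also $E_\eps$ is $1$-Lipschitz. Hence, with $C_1=\gamma^{-1}\int e^{2\gamma|y_1|}K(dy)$ and $C_2=c+\int|y_1|K(dy)$,
\begin{equation}\label{E}
\cL_0E_\eps\ge c_0\eps e^{\eps r}-C_1e^{2\gamma r}\quad(r<0),\qquad|\cL_0E_\eps|\le C_2\quad(r\ne0),
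\end{equation}
and the same holds for $\cL_0^*$. Choose $R_1>0$ with $c_0\gamma e^{\gamma r}\ge4C_1e^{2\gamma r}$ for $r\le-R_1$. Put $r=\xi_1-R_0-R_1$ and
\[
\ell=E_\eps(r)+E_\gamma(r)+(2C_2+c_0\gamma)/\kappa_0 .
\]
Then $\ell\le C\rho$ uniformly in $\eps$. Note that $\cL g\ge\cL_0g$ when $g\ge0$. So \eqref{E} gives $\cL\ell\ge c_0\eps e^{\eps r}$ for $r\le-R_1$, and $\cL\ell\ge c_0\gamma$ for $r\ge-R_1$. Consequently
\[
\cL\ell\ge c_0\eps/3\quad\mbox{for }r\ge-1/\eps,\qquad\eps\ell\ge1/2\quad\mbox{for }r\le-1/\eps .
\]
Given $T\ge\gamma^{-2}$, take $\eps=T^{-1/2}$, $\Lambda=\max\{2,3m/c_0\}$ and
\[
z(t,\xi)=1-t/T+\Lambda\eps\ell,\qquad-\tau\le t\le T .
\]
Where $z<1$ we have $r>-1/\eps$, and there $\cL z\ge-m/T+\Lambda c_0\eps^2/3\ge0$. Since $\cL1\ge0$, it follows that $\cL\min\{1,z\}\ge0$. As $\min\{1,z\}=1$ for $t\le0$, formula \eqref{duh} yields
\[
S(T)1\le z(T)\le C\rho\,T^{-1/2}.
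\]
Together with $S(t)1\le1$, this is the bound for $S$. The same barrier works for $\cL^*$, which proves \eqref{s1}.

For \eqref{s2} take instead $\ell=|r|+E_\gamma(r)+D$ with a constant $D>0$. We have $|r|=-r+2r^+$, $\cL_0^*r=0$ and $2r^+\le\gamma^{-1}e^{2\gamma r}$. So $\cL^*\ell\ge\frac12c_0\gamma e^{\gamma r}$ for $r\le-R_1$. Since $\ell$ is $2$-Lipschitz, $\cL^*\ell\ge\kappa_0\ell-C$ for $r\ge-R_1$, with $C$ independent of $D$. For large $D$ we get $\cL^*\ell\ge\delta\varpi$ on $\R^n$. The formula \eqref{duh} for $\cL^*$ then gives $\ell\ge\delta\int_0^tS(s)^*\varpi\,ds$ for all $t$. $\square$

\medskip
We record a consequence of \eqref{duh} and \eqref{s1}. Let $L\ge2\tau+1$ and $\alpha_0,\alpha_1\ge0$. If $z\le\alpha_0$ for $t\in[t_0-\tau,t_0]$ and $\cL z\le\alpha_1$ for $t\in[t_0,t_0+L]$, then
\begin{equation}\label{step}
z(t_0+L)\le C\rho\,(\alpha_0L^{-1/2}+\alpha_1L^{1/2}).
\end{equation}

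Let $X_\theta$ be the space with norm $\|g\|_{X_\theta}=\|g\|_\infty+\|\rho^\theta g\|_1$.

\begin{proposition}[Decay rates]\label{decay}
Let $\theta\in[0,1]$, $\nu=\frac{n+1+\theta}2$ and $g\in X_\theta$. Then
\begin{gather*}
\|S(t)g\|_1\le C(1+t)^{-\theta/2}\|g\|_{X_\theta},\\
|S(t)g|\le C\min\{\rho,\sqrt{1+t}\}\,(1+t)^{-\nu}\|g\|_{X_\theta}.
\end{gather*}
If $\theta<1$, then $t^\nu\|\rho^{-1}S(t)g\|_\infty\to0$ as $t\to\infty$.
\end{proposition}

\noindent{\bf Proof}. We may assume $g\ge0$ and $t\ge12\tau+3$. Put $z(t)=S(t)g$. By duality and \eqref{s1},
\[
\|z(t)\|_1=\int g\,S(t)^*1\le CN(t),\qquad N(t):=\int g\min\{1,\rho(1+t)^{-1/2}\}\,d\xi .
\]
In particular $\|z(s)\|_1\le CN(t)$ for $s\in[t/3-\tau,t/3]$. Apply \eqref{duh} with $t_0=t/3$ and use \eqref{f1}. We get
\[
\|z(s)\|_\infty\le Ct^{-n/2}N(t)+Ce^{-\delta t}\|g\|_\infty,\qquad s\in[2t/3-\tau,2t/3].
\]
Apply \eqref{duh} again with $t_0=2t/3$ and use \eqref{s1}. This gives
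\[
z(t)\le C\min\{1,\rho\,t^{-1/2}\}\big(t^{-n/2}N(t)+e^{-\delta t}\|g\|_\infty\big).
\]
Finally $N(t)\le(1+t)^{-\theta/2}\|\rho^\theta g\|_1$. If $\theta<1$, then $t^{\theta/2}N(t)\to0$ by dominated convergence. $\square$

\section{Global Existence and Comparison behind the Front}

For large $\Lambda$, the function $(\Lambda-1)u-d(u)$ is increasing on $[0,\bar u]$. By (A$_1$), the map
\[
u\mapsto e^{-\Lambda t}u_0(0)+\int_0^te^{-\Lambda(t-s)}\big[J*u+(\Lambda-1)u-d(u)+f_\beta*b(u(s-\tau))\big]ds
\]
then preserves the continuous $[0,\bar u]$-valued functions with history $u_0$. It is a contraction on time intervals of a fixed small length. So, as in \cite[Section 4]{HMW}, problem \eqref{eq} has a unique global continuous solution with $0\le u\le\bar u$, and it is $C^1$ in $t\ge0$. We put
\[
U(t,\xi)=u(t,\xi-ct{\bf e}_1),\qquad V(t,\xi)=U(t,\xi)-\phi(\xi_1).
\]
Then
\begin{equation}\label{V}
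D_tV+(1+d[U,\phi])V=J*V+f*(b[U,\phi]V)(t-\tau).
\end{equation}
Nothing in this section uses that the speed $c>0$ is critical.

\begin{lemma}[Comparison principle]\label{cp}
Let $z$ be bounded on $[t_0-\tau,\infty)\times\R^n$, with $z\le0$ for $t\le t_0$. Put $Z(t)=\sup_{s\le t}\|z^+(s)\|_\infty$. If $D_tz\le CZ(t)$ wherever $z>0$, then $z\le0$.
\end{lemma}

\noindent{\bf Proof}. Integration along the lines $x=\mathrm{const}$ gives $Z(t)\le C\int_{t_0}^tZ(s)ds$. Gronwall's inequality applies. $\square$

\begin{lemma}\label{pers}
Suppose that $\liminf_{x_1\to+\infty}\inf_{x'}u_0(0,x)>0$, and that $V(t)\to0$ uniformly on each half-space $\{\xi_1\le R\}$. Then there are $\eta,R_0,t_0>0$ such that $U\ge\eta$ for $\xi_1\ge R_0$ and $t\ge t_0-\tau$.
\end{lemma}

\noindent{\bf Proof}. By (A$_1$) and (A$_2$) there are $\eps>0$ and $\eta_0\in(0,u_+/4)$ such that, for $0<\eta\le\eta_0$,
\[
(1-\eps)(\eta+b(\eta))\ge\eta+d(\eta),\qquad b(u)\ge b(\eta)-b'(0)(\eta-u)^+\ \mbox{ on }[0,\bar u].
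\]
Choose $R_0$ with $\phi\ge u_+/2$ on $[R_0,\infty)$. Choose $R_1>R_0$ so that $J$ and $f$ both give mass at least $1-\eps$ to $\{y_1\le R_1-R_0\}$. Then choose $t_0\ge\tau+1$ so that $U\ge u_+/4$ in the strip $R_0\le\xi_1\le R_1$ for $t\ge t_0$.

From $u_t\ge J*u-Cu$ we get $u(t)\ge e^{-Ct}\frac{t^j}{j!}J^{*j}*u_0(0)$ for every $j$. Since $J$ has positive mass in $\{y_1<0\}$, the function $J^{*j}*u_0(0)$ has a positive lower bound on $\{x_1\ge R_0-ct_0\}$ when $j$ is large. So there is $\eta\in(0,\eta_0]$ with $U\ge\eta$ for $\xi_1\ge R_0$ and $t\in[t_0-\tau,t_0]$.

The function $z=(\eta-U)^+{\bf 1}_{\{\xi_1\ge R_0\}}$ vanishes for $t\in[t_0-\tau,t_0]$ and in the strip. Where $z>0$ we have $\xi_1>R_1$ and $U<\eta$. There
\[
D_tU\ge(1-\eps)(\eta+b(\eta))-\eta-d(\eta)-(1+b'(0))Z\ge-(1+b'(0))Z .
\]
Lemma \ref{cp} gives $z=0$. $\square$

\begin{proposition}\label{behind}
Under the assumptions of Lemma \ref{pers}, there are $R,\gamma_1>0$ such that, for all $\nu\ge0$ and $R'\ge R$,
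\[
\limsup_{t\to\infty}\,t^\nu\sup_{\xi_1\ge R'}|V|\le e^{-\gamma_1(R'-R)}\limsup_{t\to\infty}\,t^\nu\sup_{\xi_1\le R}|V| .
\]
\end{proposition}

\noindent{\bf Proof}. By Lemma \ref{pers}, (A$_3$) and $\phi(+\infty)=u_+$, there are $d_1>b_1$ and $R$ such that
\begin{equation}\label{db}
d[U,\phi]\ge d_1,\qquad f*|b[U,\phi]|(t-\tau)\le b_1\qquad\mbox{for }\xi_1\ge R,\ t\ge t_0 .
\end{equation}
By \eqref{V} we have $\mathcal M|V|\le0$, where
\[
\mathcal MY=D_tY+(1+d[U,\phi])Y-J*Y-f*(|b[U,\phi]|Y)(t-\tau).
\]
Let $Y(t,\xi_1)>0$, and suppose that $\log Y$ is $\gamma_1$-Lipschitz in each variable. In the region \eqref{db},
\[
\frac{\mathcal MY}Y\ge d_1-b_1-(1+c)\gamma_1-\int(e^{\gamma_1|y_1|}-1)J\,dy-b'(0)\int(e^{\gamma_1(\tau+|y_1|)}-1)f\,dy .
\]
Fix $\gamma_1$ so small that the right side is positive. Let $\Lambda>\limsup t^\nu\sup_{\xi_1\le R}|V|$, and put
\[
Y=\Lambda t^{-\nu}e^{-\gamma_1(\xi_1-R)^+}+\bar u\,e^{-\gamma_1(t-t_1)} .
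\]
If $t_1$ is large, both terms have the above Lipschitz property for $t\ge t_1-\tau$. Also $|V|\le Y$ for $t\in[t_1-\tau,t_1]$, and for $\xi_1\le R$, $t\ge t_1$. So $z=|V|-Y$ satisfies $\mathcal Mz\le0$, and hence $D_tz\le(1+b'(0))Z$, wherever $z>0$. Lemma \ref{cp} gives $|V|\le Y$ for $t\ge t_1$, which proves the claim. $\square$

\section{Global Stability of Critical Planar Traveling Waves}

This section proves Theorem \ref{thm1}. Let $\nu=\frac{n+1+\theta}2$ and $v=e^{-\lambda\xi_1}V$. Equation \eqref{V} becomes
\begin{equation}\label{v}
\cL_{p,q}v=0,\qquad p=d[U,\phi]-d'(0),\qquad q=b[U,\phi]/b'(0).
\end{equation}
By the definition of $\bar p$ and $\bar q$, we have $p\ge\bar p$ and $|q|\le\bar q$. So \eqref{kato} and \eqref{duh} give
\begin{equation}\label{dom}
|v(t)|\le S(t)|v_0(0)|+\int_{-\tau}^0S(t-s-\tau)B|v_0(s)|\,ds .
\end{equation}

{\bf Step 1. Decay ahead of the front under (B)}

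Here $|v_0(0)|$ and $B|v_0(s)|$ are bounded in $X_\theta$. Proposition \ref{decay} gives $|v|\le C\rho(1+t)^{-\nu}$. Since $\rho e^{\lambda\xi_1}$ is bounded on $\{\xi_1\le R\}$, we obtain, for every $R$,
\begin{equation}\label{ahead}
\sup_{\xi_1\le R}|V(t)|=O(t^{-\nu}),\qquad\mbox{and}\quad\sup_{\xi_1\le R}|V(t)|=o(t^{-\nu})\ \mbox{ if }\theta<1 .
\end{equation}
The second statement uses dominated convergence in $s$.

\medskip
{\bf Step 2. Removal of (B) when $\beta>0$}

Now $K_1$ is a bounded function, so $B|v_0(s)|$ is still bounded in $X_\theta$. It remains to treat $S(t)g$ for $g=|v_0(0)|$. We know that $\rho^\theta g\in L^1$ and $g\le\bar ue^{-\lambda\xi_1}$. Let $\Theta$ solve
\[
D_t\Theta+a\Theta=(K_0-\eps_0\omega)*\Theta,\qquad\Theta(0)=g,
\]
and put $\Theta=0$ for $t<0$. Then $\Theta(t)=\mu_t*g$, where $\mu_t$ is the translate by $ct{\bf e}_1$ of the positive measure $e^{-at}\sum_j\frac{t^j}{j!}(K_0-\eps_0\omega)^{*j}$. We have $\int(K_0-\eps_0\omega)<a$ and $\int e^{\lambda y_1}(K_0-\eps_0\omega)<1\le a-c\lambda$. Therefore
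\[
\int(1+|y_1|+e^{\lambda y_1})\,\mu_t(dy)\le Ce^{-\delta t}.
\]
Since $\rho(\xi)\le(1+|y_1|)\rho(\xi-y)$, it follows that
\[
\|\rho^\theta\Theta(t)\|_1+\|e^{\lambda\xi_1}\Theta(t)\|_\infty\le Ce^{-\delta t}.
\]
The difference $S(t)g-\Theta(t)$ has zero initial data, and
\[
\cL(S(t)g-\Theta)\le g_1(t):=\eps_0\omega*\Theta(t)+K_1*\Theta(t-\tau).
\]
Because $\omega$ and $K_1$ are bounded, $\|g_1(t)\|_{X_\theta}\le Ce^{-\delta t}$. By \eqref{duh},
\[
S(t)g\le\Theta(t)+\int_0^tS(t-s)g_1(s)\,ds .
\]
The first term contributes $O(e^{-\delta t})$ to $|V|$. To the second we apply Proposition \ref{decay} and the inequality $1+t\le(1+t-s)(1+s)$. It is at most $C\rho(1+t)^{-\nu}$. If $\theta<1$, it is $\rho\cdot o(t^{-\nu})$ by dominated convergence. Thus \eqref{ahead} holds in this case too.

\medskip
{\bf Step 3. Decay in the whole space}

By \eqref{ahead} and (I$_\theta$), Proposition \ref{behind} applies. With $R'=R$, it extends both statements in \eqref{ahead} to $\R^n$. Since $|V|\le\bar u$, Theorem \ref{thm1} is proved. $\square$

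\section{Asymptotic Profile and Optimality}

\subsection{Proof of Theorem \ref{thm2}}

By \eqref{dom}, Proposition \ref{decay} and Theorem \ref{thm1}, the function $v$ is bounded, and for $t\ge1$
\begin{equation}\label{apr}
\|v(t)\|_1\le Ct^{-\frac12},\qquad\|v(t)\|_\infty\le Ct^{-\frac{n+1}2},\qquad|v|\le Ct^{-\frac{n+2}2}\min\{\rho,e^{-\lambda\xi_1}\}.
\end{equation}
The first moment of $\Gamma_t$ is locally bounded in $t$, and hence so is $\|\xi_1v(t)\|_1$. By \eqref{dom}, \eqref{s2} and (I$_1$),
\begin{equation}\label{int}
\int_{-\tau}^\infty\|\varpi v(t)\|_1\,dt<\infty .
\end{equation}
Write \eqref{v} as
\[
\cL_0v=-F,\qquad F=pv+K_1*((1-q)v)(t-\tau).
\]
By \eqref{h} and the boundedness of $v$,
\begin{equation}\label{pq}
0\le p+(1-q)\le C(U+\phi)\le C\min\{1,\rho e^{\lambda\xi_1}\}.
\end{equation}
Together with \eqref{apr} and \eqref{int}, this gives
\begin{equation}\label{F}
|F|\le Ct^{-\frac{n+2}2}e^{-\gamma|\xi_1|}\quad(t\ge\tau+1),\qquad\int_0^\infty\|(1+|\xi_1|)F(t)\|_1\,dt<\infty .
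\end{equation}
Define the first moment
\[
\Pi_0(t)=-\int_{\R^n}\xi_1\Big[v(t)+\int_{t-\tau}^tK_1*v(s)\,ds\Big]d\xi .
\]
By \eqref{mom}, $\Pi_0'=\int\xi_1F\,d\xi$. So the following limit exists:
\begin{equation}\label{M0}
M_0:=\lim_{t\to\infty}\Pi_0(t)=\Pi_0(0)+\int_0^\infty\!\!\int_{\R^n}\xi_1F\,d\xi\,dt .
\end{equation}
We set
\begin{equation}\label{M}
M=\frac{2M_0}{\lambda A_*\Delta''(\lambda)\sqrt{\det(2\pi\Sigma)}},\qquad
G(t,\xi)=t^{-\frac{n+2}2}\exp\Big(-\frac{\xi\cdot\Sigma^{-1}\xi}{2t}\Big).
\end{equation}
We first compare $v$ with $MhG$ on the scale $|\xi|\sim\sqrt t$, and then near the front. Write $\bar\xi=(-\xi_1,\xi')$, and consider the rescaled odd part
\[
v_T(\zeta)=T^{\frac{n+1}2}\big[v(T,\sqrt T\zeta)-v(T,\sqrt T\bar\zeta)\big].
\]

{\bf Step 1. Convergence of the Fourier transform of $v_T$}

Fix $\eta\in\R^n$. Put $k=\eta/\sqrt T$ and $Q=\frac12k\cdot\Sigma k=\frac12\bar k\cdot\Sigma\bar k$. We have
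\begin{equation}\label{ode}
\partial_t\hat v=-(a+ick_1-\hat K_0)\hat v+\hat K_1\hat v(t-\tau)-\hat F .
\end{equation}
Hence the function $P(t,k)=\hat v(t,k)+\hat K_1(k)\int_{t-\tau}^te^{(s+\tau-t)Q}\hat v(s,k)ds$ satisfies
\[
\partial_tP+QP=\big(Q-a-ick_1+\hat K_0+\hat K_1e^{\tau Q}\big)\hat v-\hat F .
\]
By \eqref{mom}, $\hat K=a+ick_1-mQ+o(|k|^2)$. Also $\hat K_1(e^{\tau Q}-1)=\kappa\tau Q+o(|k|^2)$. Since $m=1+\kappa\tau$, the coefficient of $\hat v$ is $o(1/T)$. Moreover $\int_0^T\|v\|_1dt\le C\sqrt T$. Therefore
\[
e^{TQ}P(T,k)=P(0,k)-\int_0^Te^{tQ}\hat F(t,k)\,dt+o(T^{-1/2}).
\]
Subtract the same identity at $\bar k$, and use $\hat g(k)-\hat g(\bar k)=-2i\int\sin(k_1\xi_1)e^{-ik'\cdot\xi'}g\,d\xi$. By \eqref{F} and dominated convergence,
\begin{equation}\label{P}
\sqrt T\,[P(T,k)-P(T,\bar k)]\to2i\eta_1M_0\,e^{-\eta\cdot\Sigma\eta/2}.
\end{equation}

To remove the memory term from $P$, put $Y_T(s)=\sqrt T[\hat v(T+s,k)-\hat v(T+s,\bar k)]$. By \eqref{apr} and \eqref{ode}, $Y_T$ is uniformly bounded for $|s|\le T/2$, and
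\[
Y_T'(s)=\kappa[Y_T(s-\tau)-Y_T(s)]+O\big(T^{-1/2}+\|\xi_1F(T+s)\|_1\big).
\]
The error tends to $0$ in $L^1_{loc}$ by \eqref{F}. So along any sequence $T\to\infty$, a subsequence of $Y_T$ converges locally uniformly to a bounded solution of $Y'=\kappa[Y(\cdot-\tau)-Y]$ on $\R$. The symbol $i\vartheta+\kappa-\kappa e^{-i\vartheta\tau}$ has no real zero except $\vartheta=0$. Hence the Fourier transform of $Y$ is supported at $0$, so $Y$ is a bounded polynomial, that is, a constant. The left side of \eqref{P} is therefore
\[
Y_T(0)+\kappa\int_{-\tau}^0Y_T(s)ds+o(1)=mY_T(0)+o(1).
\]
Since $Y_T(0)=\hat v_T(\eta)$, we conclude that $\hat v_T\to\hat v_\infty$ pointwise, where
\[
v_\infty(\zeta)=\frac{2M_0}m\,\partial_{\zeta_1}\frac{e^{-\zeta\cdot\Sigma^{-1}\zeta/2}}{\sqrt{\det(2\pi\Sigma)}}=-M\lambda A_*\zeta_1e^{-\zeta\cdot\Sigma^{-1}\zeta/2}.
\]

{\bf Step 2. Uniform convergence on the diffusive scale}

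Let $0<\eps<1/2$. Apply \eqref{duh} for $\cL_0$ with $t_0=(1-\eps)T$. Estimate the first two terms by \eqref{f3} and \eqref{apr}, and the last by \eqref{f2} and \eqref{F}. For large $T$ we obtain
\[
|v(T,\xi+y)-v(T,\xi)|\le CT^{-\frac{n+1}2}\Big(\frac{1+|y|}{\sqrt{\eps T}}+\sqrt\eps\Big).
\]
Let $\chi_\eps$ be a smooth probability density supported in $\{|\zeta|\le\eps\}$. It follows that $\limsup_T\|v_T-\chi_\eps*v_T\|_\infty\le C\sqrt\eps$. On the other hand, $|\hat v_T|\le C$ by \eqref{apr}, and $\hat\chi_\eps\in L^1$. So Step 1 gives $\chi_\eps*v_T\to\chi_\eps*v_\infty$ uniformly. Letting $\eps\to0$, we get $v_T\to v_\infty$ uniformly.

By \eqref{apr}, $v=O(t^{-(n+2)/2})$ on $\{\xi_1\ge0\}$. Recalling \eqref{h}, we arrive at
\begin{equation}\label{outer}
\|v(t)-MhG(t)\|_\infty=o\big(t^{-\frac{n+1}2}\big).
\end{equation}

{\bf Step 3. Convergence near the front}

Let $\cL_\phi=\cL_{p_\phi,q_\phi}$, with $p_\phi=d'(\phi)-d'(0)$ and $q_\phi=b'(\phi)/b'(0)$. This is the linearization at the wave, and $p_\phi\ge\bar p$, $|q_\phi|\le\bar q$. We claim that for large $t$
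\begin{equation}\label{res}
|\cL_\phi v|\le Ct^{-\frac{n+3}2},\qquad|\cL_\phi(hG)|\le Ct^{-\frac{n+3}2}.
\end{equation}
The first bound follows from \eqref{v}, \eqref{apr} and $|p-p_\phi|+|q-q_\phi|\le C|V|\le Ct^{-(n+2)/2}$.

For the second, differentiating \eqref{tw} gives $\cL_\phi h=0$. Hence
\begin{align*}
\cL_\phi(hG)={}&hD_tG-\int h(\xi_1-y_1)[G(t,\xi-y)-G(t,\xi)]K_0(dy)\\
&-\int(q_\phi h)(\xi_1-y_1)[G(t-\tau,\xi-y)-G(t,\xi)]K_1(dy).
\end{align*}
The square brackets are $O((1+|y|)t^{-(n+3)/2})$. By \eqref{h} and $|1-q_\phi|\le C\phi$, the factors in front of them equal $h(\xi_1)+O(1+|y_1|)$. So $\cL_\phi(hG)=h\cL_0G+O(t^{-(n+3)/2})$. By \eqref{mom},
\[
\cL_0G=G_t+K_1*[G(t)-G(t-\tau)]-\int[G(t,\xi-y)-G(t,\xi)+y\cdot\nabla G(t,\xi)]K(dy).
\]
We have $\rho(|G_t|+|\nabla^2G|)\le Ct^{-(n+3)/2}$, and $|h(\xi_1)|\le C(1+|y_1|)\rho(\xi-sy)$ for $0\le s\le1$. Also $\int(1+|y_1|)(1+|y|^2)K(dy)<\infty$. Taylor's formula now proves \eqref{res}.

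Let $z=|v-MhG|$. By \eqref{kato} and \eqref{res}, $\cL z\le Ct^{-(n+3)/2}$. Apply \eqref{step} with $t_0=(1-\eps)T$ and $L=\eps T$, and use \eqref{outer}. We obtain
\[
z(T)\le C\rho\,T^{-\frac{n+2}2}\big(\eps^{-1/2}o(1)+\eps^{1/2}\big).
\]
As $\eps$ is arbitrary, $V=M\phi'G+o(t^{-(n+2)/2})$ uniformly on each half-space $\{\xi_1\le R'\}$. On the complement, Proposition \ref{behind} gives
\[
\limsup_{t\to\infty}\,t^{\frac{n+2}2}\sup_{\xi_1\ge R'}|V-M\phi'G|\le Ce^{-\gamma_1R'}+|M|\sup_{\xi_1\ge R'}|\phi'| ,
\]
which tends to $0$ as $R'\to\infty$. So the expansion is uniform on $\R^n$. Finally, since $\phi'(\pm\infty)=0$, the factor $e^{-\xi_1^2/(2\Sigma_{11}t)}$ of $G$ may be replaced by $1$. $\square$

\subsection{Proof of Theorem \ref{thm3}}

In the monotone case $q\ge0$ and $q_\phi\ge0$. So the linear equation \eqref{v} preserves the sign of the data, and $\cL_\phi$ obeys the comparison principle.

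\medskip
{\bf Step 1. Proof of the first statement}

We treat $v\ge0$. If $v\le0$, the same argument applies to $-v$. Consider the convex $C^1$ function
\[
\psi(r)=\gamma^{-1}(e^{\gamma r}-1-\gamma r)\quad(r<0),\qquad\psi(r)=0\quad(r\ge0).
\]
Put $r=\xi_1+R$, with $R>0$ to be chosen, and
\[
\Pi(t)=\int_{\R^n}\psi(r)\Big[v(t)+\int_{t-\tau}^tK_1*(qv)(s)\,ds\Big]d\xi .
\]
By \eqref{v}, $\Pi'=\int Hv\,d\xi$, where $H=c\psi'-(a+p)\psi+\check K_0*\psi+q\,\check K_1*\psi$. Clearly $H\ge0$ for $r\ge0$. For $r<0$, \eqref{mom} gives
\[
H=\int[\psi(r+y_1)-\psi(r)-y_1\psi'(r)]K(dy)-p\psi-(1-q)\check K_1*\psi .
\]
The integrand is nonnegative, and for $y_1<0$ it equals $e^{\gamma r}\psi(y_1)$. Using \eqref{pq}, we find
\[
H\ge\delta e^{\gamma r}-C(1+|r|)e^{2\gamma(r-R)}\qquad(r<0),
\]
with $\delta$ and $C$ independent of $R$. Fix $R$ so large that $H\ge0$. Then $\Pi$ is nondecreasing.

Next, $v(1)\ge\frac{e^{-C}}{j!}K_0^{*j}*v_0(0,\cdot-c{\bf e}_1)$ for every $j$, and $K_0$ has positive mass in $\{y_1<0\}$. Taking $j$ large shows that $\Pi(1)>0$. Finally, $\psi(r)+\xi_1=\xi_1^++O(1)$, and $\rho(1-q)$ is bounded. So
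\[
|\Pi(t)-\Pi_0(t)|\le C\|(1+\varpi)v(t)\|_1+C\int_{t-\tau}^t\|(1+\varpi)v(s)\|_1ds .
\]
By \eqref{apr} and \eqref{int}, the right side tends to $0$ along a sequence $t\to\infty$. Hence $M_0\ge\Pi(1)>0$.

\medskip
{\bf Step 2. A lower bound for the linearized equation}

Fix $\xi^0=(\xi^0_1,0)$ with $h(\xi_1^0)>0$. We claim that there are $\eps,c_1>0$ and $0\le\chi\in C_c^\infty(\{\zeta_1<0\})$ with the following property. If $\cL_\phi z_T=0$ and $z_T(s,\xi)=\chi(\xi/\sqrt T)$ for $s\in[-\tau,0]$, then
\begin{equation}\label{low}
z_T(\eps T,\xi^0)\ge c_1T^{-1/2}\qquad\mbox{for all large }T .
\end{equation}
Put $W(t)=T^{(n+1)/2}hG(T+t)$. By \eqref{res}, $|\cL_\phi W|\le C/T$ for $t\ge0$. There is $c_1>0$ such that $W(\eps T,\xi^0)\ge2c_1T^{-1/2}$ for all $\eps\in(0,1]$. By \eqref{h},
\[
W(s,\sqrt T\zeta)\to\lambda A_*\zeta_1^-e^{-\zeta\cdot\Sigma^{-1}\zeta/2}\qquad(T\to\infty),
\]
uniformly for $s\in[-\tau,0]$ and $\zeta\in\R^n$. The limit vanishes for $\zeta_1\ge0$ and at infinity. So, given $\eps$, we can choose $\chi$ with $W(s)\le z_T(s)+\eps$ for $s\in[-\tau,0]$ and large $T$. By \eqref{kato} and \eqref{step},
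\[
(W-z_T)^+(\eps T,\xi^0)\le C\big(\eps(\eps T)^{-1/2}+T^{-1}(\eps T)^{1/2}\big)=2C\sqrt\eps\,T^{-1/2},
\]
with $C$ independent of $\eps$ and $\chi$. A small $\eps$ gives \eqref{low}.

\medskip
{\bf Step 3. Proof of the second statement}

Let $\nu=\frac{n+1+\theta}2$. Choose $1\le T_1<T_2<\dots\to\infty$ such that $t_j=\eps T_j$ satisfies $\sigma(t_j)\le4^{-j}$. Put
\[
v_0(s,\xi)=-\sum_{j\ge1}2^{-j}T_j^{-\frac{n+\theta}2}\chi(\xi/\sqrt{T_j}).
\]
By \eqref{h}, $0\le\phi+e^{\lambda\xi_1}v_0\le\phi$ if $T_1$ is large. These data satisfy (I$_\theta$) and (B), and have the stated regularity.

We have $v\le0$, that is, $U\le\phi$. The convexity of $d$ and the concavity of $b$ then give $p\le p_\phi$ and $q\ge q_\phi$. So $\cL_\phi(-v)\ge0$. By comparison and \eqref{low}, for large $j$,
\[
-v(t_j,\xi^0)\ge2^{-j}T_j^{-\frac{n+\theta}2}z_{T_j}(t_j,\xi^0)\ge c_1\eps^\nu2^{-j}t_j^{-\nu}\ge c_1\eps^\nu\,2^j\sigma(t_j)\,t_j^{-\nu}.
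\]
Since $V=e^{\lambda\xi_1}v$, the proof is complete. $\square$

\section{Applications and Concluding Remark}

\subsection{Nicholson's blowflies equation with nonlocal dispersion}

After a rescaling of $u$, this model has $d(u)=d_0u$ and $b(u)=b_0ue^{-u}$, with $b_0>d_0>0$ and $u_+=\ln(b_0/d_0)$. The monotone case is $b_0/d_0\le e$. Our hypotheses cover a larger range.

\begin{theorem}
Let $1<b_0/d_0<e^2$, $\tau\ge0$, $\beta\ge0$, and assume (J). Theorems \ref{thm1} and \ref{thm2} hold for every critical wavefront, monotone or not, and for all bounded, continuous, nonnegative data satisfying the conditions stated there.
\end{theorem}

\noindent{\bf Proof}. Take $\bar u$ larger than $\sup u_0$, $\sup\phi$ and $\max b/d_0$. Then (A$_1$) and (A$_2$) hold. With $s=u/u_+$ we have $b(u)=d_0u_+se^{u_+(1-s)}$, where $0<u_+<2$. For $0<s\ne1$, the number $se^{u_+(1-s)}$ lies strictly between $s$ and $se^{2(1-s)}$. The latter lies between $s$ and $2-s$, because $e^{2y}<\frac{1+y}{1-y}$ for $0<y<1$. (This is the classical enveloping of the Ricker map.) Hence $|b[u,u_+]|<d_0$ for $0<u\ne u_+$. Also $|b'(u_+)|=d_0|1-u_+|<d_0$. Now (A$_3$) follows by compactness. $\square$

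\subsection{Fisher-KPP equation with nonlocal dispersion}

The equation $u_t=J*u-u+u(1-u)$ is the monotone case with $d(u)=u^2$, $b(u)=u$ and $\tau=\beta=0$. Theorems \ref{thm2} and \ref{thm3} give, in particular, the following.

\begin{theorem}
Assume (J). Let $0\le u_0\le1$ be continuous, with $u_0-\phi$ compactly supported. Then the limit
\[
\lim_{t\to\infty}t^{\frac{n+2}2}\sup_{x\in\R^n}|u(t,x)-\phi(x_1+c_*t)|
\]
exists and is finite. It is positive if $u_0-\phi$ has one sign and does not vanish identically.
\end{theorem}

\subsection{Concluding Remark}

Our subject has been the critical wave. For noncritical waves, Sections 3 and 4 give the exponential estimate of \cite{HMW} with an explicit exponent, in place of one containing an unspecified factor $\eps_1(\tau)$. For local diffusion, related explicit exponents appear in \cite{BS}.

\begin{proposition}
Let $\phi$ be a wavefront of speed $c>c_*$. Assume (I$_0$) and (B), where $v_0$ is formed with this wave and the weight $e^{-\lambda_*\xi_1}$. If $0<\mu\le\lambda_*(c-c_*)$ and $\mu+|b'(u_+)|e^{\mu\tau}<d'(u_+)$, then
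\[
\sup_{x\in\R^n}|u(t,x)-\phi(x_1+ct)|\le C(1+t)^{-n/2}e^{-\mu t}.
\]
\end{proposition}

\noindent{\bf Proof}. In the frame of speed $c_*$, the function $z=e^{-\lambda_*(x_1+c_*t)}|u-\phi|$ satisfies $\cL_0z\le0$, by (A$_2$). So \eqref{f1} gives
\[
|u-\phi|\le C(1+t)^{-n/2}e^{-\lambda_*(c-c_*)t}e^{\lambda_*(x_1+ct)} .
\]
This is the desired bound on each set $\{x_1+ct\le R\}$. Proposition \ref{behind}, with $\nu=0$ and speed $c$, shows that $u-\phi\to0$ uniformly. Thus, for large $R$ and $t_0$, \eqref{db} holds with $d_1$ and $b_1$ arbitrarily close to $d'(u_+)$ and $|b'(u_+)|$. Then $Y=\Lambda t^{-n/2}e^{-\mu t}$ satisfies $\mathcal MY\ge0$ for $x_1+ct\ge R$ and large $t$. For large $\Lambda$, Lemma \ref{cp} gives $|u-\phi|\le Y$. $\square$

\medskip
Two cases remain outside this paper. One is the range $|b'(u_+)|\ge d'(u_+)$, considered in \cite{Xu}, where (A$_3$) fails. The other consists of kernels with no exponential moment of order larger than $\lambda_*$.

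\end{document}
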